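\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\def\E{\mathbb E} \def\P{\mathbb P} \def\R{\mathbb R}
\def\A{\mathbb A} \def\B{\mathbb B} \def\X{\mathbb X}
\def\Ab{\mathbf A} \def\Bb{\mathbf B} \def\Gb{\mathbf G} \def\Mb{\mathbf M}
\def\Tb{\mathbf T} \def\Ub{\mathbf U} \def\Wb{\mathbf W} \def\Xb{\mathbf X}
\def\Yb{\mathbf Y} \def\Zb{\mathbf Z}
\def\db{\mathbf d} \def\gb{\mathbf g} \def\hb{\mathbf h} \def\qb{\mathbf q}
\def\ub{\mathbf u} \def\xb{\mathbf x} \def\yb{\mathbf y} \def\zb{\mathbf z}
\def\id{\mathbf{id}} \def\eps{\varepsilon} \def\dd{\mathrm d}
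\def\Tr{\operatorname{Tr}} \def\tr{\operatorname{tr}} \def\Sym{\mathrm{Sym}}
\def\cS{\mathcal S} \def\eqd{\stackrel{d}{=}}

\title{On the eigenvalue tails of matrix perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of the solution to
\[
\Xb\eqd\Gb\Xb\Gb^\top+\Bb,\qquad (\Gb,\Bb)\mbox{ and }\Xb\mbox{ independent}.
\]
Ko\l{}odziejek and Szpojankowski proved a spectral Kesten theorem for positive semidefinite, orthogonally invariant models. We prove such a theorem with no invariance, positivity or invertibility assumption. Irreducibility, proximality, non-arithmeticity and the moment conditions of the scalar theory suffice, and the tail measure is carried by matrices of rank one. For invariant models we then determine the tail exponent of every eigenvalue. It is the value of a convex program built from the Cholesky pivots of the coefficient. An example shows that the lower eigenvalues need not have pure power tails. Finally, we prove convergence to the free perpetuity in the critical regime, which was left open, and show that the range cannot be extended further.
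\end{abstract}
\maketitle

\section{Introduction}

\subsection{Matrix perpetuities and their spectrum}
A matrix perpetuity is a random symmetric $N\times N$ matrix $\Xb$ whose law solves
\begin{equation}\label{eq:gen}
\Xb\eqd\Gb\Xb\Gb^\top+\Bb,\qquad (\Gb,\Bb)\mbox{ and }\Xb\mbox{ independent}.
\end{equation}
We write $\lambda_1(\Xb)\ge\dots\ge\lambda_N(\Xb)$ for its eigenvalues and $\mu_\Xb=\frac1N\sum_k\P(\lambda_k(\Xb)\in\cdot)$ for its expected empirical spectral distribution.

For $N=1$, the theorem of Kesten \cite{Kes} and Goldie \cite{Gol} gives $\Xb$ a power tail. Ko\l{}odziejek and Szpojankowski \cite{KS} found a spectral version for the equation
\begin{equation}\label{eq:inv}
\Xb\eqd\Ab^{1/2}\Xb\Ab^{1/2}+\Bb,\qquad (\Ab,\Bb)\mbox{ and }\Xb\mbox{ independent},
\end{equation}
where $\Ab,\Bb\ge0$ and $(\ub\Ab\ub^\top,\ub\Bb\ub^\top)\eqd(\Ab,\Bb)$ for all $\ub\in O(N)$. We call such a pair an \emph{invariant model}. Their main result \cite[Theorem 5.1]{KS} assumes that $\E[\Ab_{11}^\eta]=1$, that $(\Ab_{11},\Bb_{11})$ satisfies Goldie's other conditions, and that
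\begin{equation}\label{eq:det}
\E\big[(\Ab_{11}\Ab_{22}-\Ab_{12}^2)^{\eta/2}\big]<1.
\end{equation}
Its conclusion is that, for an explicit $c>0$,
\begin{equation}\label{eq:KS}
\mu_\Xb\big((t,\infty)\big)\sim\frac1N\P(\lambda_1(\Xb)>t)\sim c\,t^{-\eta},\qquad t\to\infty.
\end{equation}
Invariance is essential to their proof, since it turns $\Xb_{11}$ into a scalar perpetuity. Of the other eigenvalues, the theorem says only that their tails are $o(t^{-\eta})$.

\subsection{Related work}
The spectral tail problem was raised by Gauti\'e, Bouchaud and Le Doussal \cite{GBL}. An exactly solvable case, the matrix Beta prime perpetuity, is due to Arista, Bisi and O'Connell \cite{ABO}.

Equation \eqref{eq:gen} can be read as a vector recursion on the space of symmetric matrices. Where it applies, the theorem of Guivarc'h and Le Page \cite[Theorem C]{GLP} then gives regular variation. It requires invertible coefficients acting strongly irreducibly, moments beyond the tail index, and a moment condition on the inverse. Transfer operators for non-invertible, irreducible families were studied by Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP} and by Hautec\oe ur \cite{Hau}.

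For lower eigenvalues, \cite[Section 5]{KS} contains a moment bound for $\lambda_1\lambda_2$ and the exponents in the Beta prime example. The closest general result that we know is that of Damek and Mentemeier \cite{DM} on simultaneous extremes of two coordinates in a diagonal vector recursion. There the exponent also solves a convex program, and a logarithmic factor appears.

\subsection{First result: the spectral Kesten theorem without invariance}
Theorem \ref{thm:main} treats \eqref{eq:gen} for a general, possibly singular $\Gb$ and a general symmetric $\Bb$. We assume that $\Gb$ acts irreducibly on $\R^N$ and satisfies Kesten's proximality and non-arithmeticity condition. The moment conditions are those of the scalar theorem.

We identify the full limit of $t^\eta\P(t^{-1}\Xb\in\cdot)$, with explicit constants, and show that it lives on matrices of rank one. In particular, \eqref{eq:KS} holds whenever $\Bb\ge0$ is not identically zero. The theorem of \cite{KS} is a special case (Corollary \ref{cor:inv}), and proximality cannot be dropped (Remark \ref{rem:sharp}).

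\subsection{Second result: the tail exponent of every eigenvalue}
Consider an invariant model, and let $d_1(\Ab),\dots,d_N(\Ab)$ be the Cholesky pivots of $\Ab$. Under a moment and a non-degeneracy condition, Theorem \ref{thm:lower} shows that
\[
\P(\lambda_k(\Xb)>t)=t^{-\kappa_k+o(1)},
\]
where, for invertible $\Ab$,
\[
\kappa_k=\max\Big\{s_1+\dots+s_k\colon\ s_i\ge0,\ \ \E\big[d_1(\Ab)^{s_1}\cdots d_j(\Ab)^{s_j}\big]\le1\mbox{ for }j=1,\dots,k\Big\}.
\]
The theorem also gives the exponent of every joint tail.

The Beta prime example suggests a simpler statement: $\P(\lambda_k(\Xb)>t)\sim c_kt^{-\eta_k}$, where $\eta_k$ solves $\E[\det(\Ab^{[k]})^{\eta_k/k}]=1$ and $\Ab^{[k]}$ is the upper left $k\times k$ block. Proposition \ref{prop:counter} disproves this. The exponent can differ from $\eta_k$, and the tail need not be asymptotic to any pure power. We do not identify the factor $t^{o(1)}$.

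\subsection{Third result: convergence in the critical regime}
Free perpetuities were introduced in \cite{BKS}, and a polynomial analogue appears in \cite{LK}. By \cite[Theorem 6.2]{KS}, the measures $\mu_\Xb$ of invariant models converge, as $N\to\infty$, to the law of the free perpetuity when the limiting coefficient has $\tau(\A)<1$. The authors ask about $\tau(\A)=1$, where the limit is heavy-tailed. Theorem \ref{thm:free} settles this case with no new hypothesis on the matrices, and shows that mass escapes to infinity in all remaining cases.

\subsection{Organization of the paper}
Section \ref{sec:pre} fixes notation. Sections \ref{sec:tails}, \ref{sec:lower} and \ref{sec:weak} contain the three results in the order above. They can be read independently.

\section{Preliminaries}\label{sec:pre}

\begin{notation}
Bold capitals are random matrices and bold lowercase letters are deterministic ones. We write $\Sym(N)$ for the symmetric matrices, $\id$ for the identity, $\|\cdot\|$ for the operator norm, $\sigma_2$ for the second singular value, and $\tr=\frac1N\Tr$. The upper left $k\times k$ block of $\xb$ is $\xb^{[k]}$. The matrix $\Ub$ is Haar orthogonal and independent of everything else. Constants $c,C>0$ may change from line to line, and $f\asymp g$ means $cf\le g\le Cf$.
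\end{notation}

For iid copies $(\Gb_n,\Bb_n)$ of $(\Gb,\Bb)$, put
\[
\Pi_n=\Gb_1\cdots\Gb_n,\qquad \Xb_n=\sum_{j=1}^n\Pi_{j-1}\Bb_j\Pi_{j-1}^\top,\qquad \Pi_0=\id,\quad \Xb_0=0.
\]
Suppose that, for some $s>0$, $\E\|\Pi_n\|^{2s}$ decays exponentially and $\E\|\Bb\|^s<\infty$. Then $\Xb_n$ converges a.s.\ and in $L^s$. Since $\Pi_n\to0$, the law of the limit $\Xb$ is the only solution to \eqref{eq:gen}. With primes denoting independent copies,
\begin{equation}\label{eq:iter}
\Xb_{m+n}\eqd\Xb_m+\Pi_m\Xb_n'\Pi_m^\top,\qquad \Xb\eqd\Xb_m+\Pi_m\Xb'\Pi_m^\top.
\end{equation}

For an invariant model we take $\Gb=\Ab^{1/2}$. The matrices $\Xb_n$ and $\Mb_n=\Pi_n^\top\Pi_n$ are then orthogonally invariant. For $\xb\ge0$, the matrix $\Pi_n\xb\Pi_n^\top$ has the same eigenvalues as $\xb^{1/2}\Mb_n\xb^{1/2}$.

If $\Mb$ is invariant, the law of $\gb\Mb\gb^\top$ depends only on $\gb\gb^\top$, by polar decomposition; see \cite[Proposition 4.3]{KS}. Write $\Ab_n=\Tb_n\Tb_n^\top$ with $\Tb_n$ lower triangular. Induction gives
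\begin{equation}\label{eq:chol}
\Mb_n\eqd(\Tb_1\cdots\Tb_n)(\Tb_1\cdots\Tb_n)^\top.
\end{equation}
Taking the $(1,1)$ entry and using invariance, we get
\begin{equation}\label{eq:norm}
\E\|\Pi_n\|^{2s}\asymp\E[\Ab_{11}^s]^n,\qquad s>0.
\end{equation}
If $\E[\Ab_{11}^\eta]=1$ and $\P(\Ab_{11}=1)<1$, then $\E[\Ab_{11}^s]<1$ for $0<s<\eta$. If also $\E\|\Bb\|^\eta<\infty$, then \eqref{eq:inv} has a unique solution, and this solution is invariant.

\section{Tails of matrix perpetuities}\label{sec:tails}

Let $\cS$ be the semigroup generated by $\id$ and the support of $\Gb$. A matrix $\gb$ is \emph{proximal} if it has an algebraically simple eigenvalue whose modulus $\rho(\gb)$ exceeds those of all other eigenvalues.

Given $\eta>0$, a symmetric probability measure $\nu$ on the unit sphere is an \emph{eigenmeasure} of $\Gb$ if
\[
\int\E[f(\Gb v)]\,\nu(\dd v)=\int f\,\dd\nu
\]
for all even Borel $f\ge0$ that are homogeneous of degree $2\eta$. Lemma \ref{lem:eigen} provides eigenmeasures $\nu$ of $\Gb$ and $\nu^*$ of $\Gb^\top$. We fix them and define
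\begin{gather*}
r(z)=\int|\langle v,z\rangle|^{2\eta}\nu^*(\dd v),\qquad r^*(z)=\int|\langle v,z\rangle|^{2\eta}\nu(\dd v),\\
R_\pm(\xb)=\int(v^\top\xb v)_\pm^\eta\,\nu^*(\dd v),\qquad
\mathfrak m=\int\E\Big[r(\Gb v)\log\frac{r(\Gb v)}{r(v)}\Big]\nu(\dd v).
\end{gather*}
Let $\Lambda_\pm$ be the image of $\eta u^{-\eta-1}\dd u\,\nu(\dd v)$, $u>0$, under the map $(u,v)\mapsto\pm u\,vv^\top$. Convergence of measures on $\Sym(N)\setminus\{0\}$ is tested on bounded continuous functions that vanish near $0$.

\begin{thm}\label{thm:main}
Assume that $N\ge2$, $\Bb\in\Sym(N)$ a.s., and
\begin{enumerate}
\item[(i)] the only subspaces invariant under $\cS$ are $\{0\}$ and $\R^N$,
\item[(ii)] the numbers $\log\rho(\gb)$, for proximal $\gb\in\cS$, generate a dense subgroup of $\R$,
\item[(iii)] for some $\eta>0$,
\[
\inf_{n\ge1}\E[\|\Pi_n\|^{2\eta}]^{1/n}=1,\qquad \E[\|\Gb\|^{2\eta}\log^+\|\Gb\|]<\infty,\qquad \E\|\Bb\|^\eta<\infty.
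\]
\end{enumerate}
Then \eqref{eq:gen} has a unique solution, $\mathfrak m\in(0,\infty)$, and as $t\to\infty$,
\[
t^\eta\,\P(t^{-1}\Xb\in\cdot)\longrightarrow c_+\Lambda_++c_-\Lambda_-,\qquad
c_\pm=\frac{\E\big[R_\pm(\Gb\Xb\Gb^\top+\Bb)-R_\pm(\Gb\Xb\Gb^\top)\big]}{\mathfrak m}.
\]
In particular, for $y\in\R^N$,
\[
t^\eta\mu_\Xb\big((t,\infty)\big)\to\frac{c_+}N,\qquad t^\eta\P(\lambda_1(\Xb)>t)\to c_+,\qquad t^\eta\P(y^\top\Xb y>t)\to c_+r^*(y).
\]
If $\Bb\ge0$ a.s.\ and $\P(\Bb\ne0)>0$, then $c_+>0$ and $c_-=0$.
\end{thm}

For indefinite $\Bb$ both constants may vanish, as they do for $\Bb=\id-\Gb\Gb^\top$.

\begin{Corollary}\label{cor:inv}
Let $(\Ab,\Bb)$ be an invariant model in which $\P(\Bb\ne0)>0$ and $\Ab$ is not a.s.\ a multiple of $\id$. Assume that $\E[\Ab_{11}^\eta]=1$ for some $\eta>0$, and that $\E[\Ab_{11}^\eta\log^+\Ab_{11}]$ and $\E[\Bb_{11}^\eta]$ are finite. Then
\[
\mu_\Xb\big((t,\infty)\big)\sim\frac{\P(\lambda_1(\Xb)>t)}N\sim\frac{\P(\Xb_{11}>t)}{N\,\E|\Ub_{11}|^{2\eta}},
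\]
and
\[
\lim_{t\to\infty}t^\eta\P(\Xb_{11}>t)=\frac{\E[(\Ab_{11}\Xb_{11}+\Bb_{11})^\eta-(\Ab_{11}\Xb_{11})^\eta]}{\eta\,\E[\Ab_{11}^\eta\log\Ab_{11}]}\in(0,\infty).
\]
\end{Corollary}

Condition \eqref{eq:det} fails for scalar $\Ab$, so the corollary contains \cite[Theorem 5.1]{KS}.

\begin{remark}\label{rem:sharp}
Suppose that (i) holds and $\cS$ has no proximal element. Then $\sigma_2(\gb)\ge c\|\gb\|$ on $\cS$. Otherwise normalized elements of $\cS$ would converge to a matrix $\qb$ of rank one. By (i), some $\gb\qb$ with $\gb\in\cS$ would have nonzero trace and so be proximal, and proximality is an open condition.

Now take $\Bb=\id$. The inequality $(1+c^2)\lambda_1\le\Tr$ holds for each term of the series, hence for $\Xb$. Thus $(N-1)\lambda_2(\Xb)\ge c^2\lambda_1(\Xb)$, which is incompatible with \eqref{eq:KS}.
\end{remark}

As in \cite{BDGHU,GLP}, we show that limit points are stationary measures and identify them by a Choquet--Deny argument. The fixed-point construction of eigenmeasures goes back to \cite{Kes}. Lemma \ref{lem:contr}(b) is a version of the purification property in \cite{BFPP}; see also \cite{GLP,Hau}. The form of $c_\pm$ is that of \cite{Gol}. We give all proofs.

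\subsection{Auxiliary lemmas}
We assume (i)--(iii) throughout. If $\gb\in\cS$ is proximal, then for the right choice of sign $(\pm\rho(\gb))^{-n}\gb^n$ converges to a projection $\qb$ of rank one. By (i), the orbit $\cS z$ spans $\R^N$ for $z\neq0$. Hence
\begin{equation}\label{eq:hit}
\mbox{for every $z\ne0$ there is $\gb'\in\cS$ with }\qb\gb'z\ne0.
\end{equation}
The transposed semigroup also satisfies (i) and (ii), and so has the same property.

\begin{lemma}\label{lem:eigen}
Eigenmeasures $\nu$ and $\nu^*$ exist, and their supports span $\R^N$. Moreover, $\sup_n\E\|\Pi_n\|^{2\eta}<\infty$, $r(z)\asymp r^*(z)\asymp|z|^{2\eta}$, $R_+(\xb)\asymp\|\xb\|^\eta$ for $\xb\ge0$, and
\[
\E[r(\Gb z)]=r(z),\qquad \E[r^*(\Gb^\top z)]=r^*(z),\qquad \E[R_\pm(\Gb\xb\Gb^\top)]=R_\pm(\xb).
\]
\end{lemma}

\begin{proof}
Extend each continuous function $f$ on the sphere to be homogeneous of degree $2\eta$, and put $\mathcal Pf(v)=\E[f(\Gb v)]$. Then $\mathcal Pf$ is continuous. The common kernel of the support of $\Gb$ is an invariant subspace, and it is proper by (iii). It is therefore trivial, and $\mathcal P1>0$. The Schauder--Tychonoff theorem gives a symmetric probability measure $\nu$ with $\nu\mathcal P=\theta\nu$ for some $\theta>0$.

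Let $\nu$ be any such measure. If $v$ is in its support, $\gb$ is in the support of $\Gb$ and $\gb v\ne0$, then $\gb v/|\gb v|$ is in the support of $\nu$. By (i), this support spans $\R^N$. Hence
\[
\theta^n=\int\E|\Pi_nv|^{2\eta}\nu(\dd v)\asymp\E\|\Pi_n\|^{2\eta}.
\]
The right side is submultiplicative in $n$, so (iii) gives $\theta=1$. The same argument applies to $\Gb^\top$. The remaining comparisons follow from the spanning property and compactness, and the identities from the definition of an eigenmeasure.
\end{proof}

\begin{lemma}\label{lem:contr}
\begin{enumerate}
\item[(a)] For $0<s<\eta$, $\E\|\Pi_n\|^{2s}$ decays exponentially.
\item[(b)] For $0<\beta\le\eta$, $\E[\|\Pi_n\|^{2\eta-\beta}\sigma_2(\Pi_n)^\beta]\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $a_n(z)=\E[(r(\Pi_nz)/r(z))^{s/\eta}]$ are continuous on the sphere. By Jensen's inequality they are at most $1$ and nonincreasing in $n$.

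Suppose that $a_n(z)=1$ for all $n$. Then $r(\hb z)=r(z)$ for all $\hb\in\cS$. Take a proximal $\gb\in\cS$ with $\rho(\gb)\ne1$, and $\gb'$ as in \eqref{eq:hit}. Then $r(\gb^n\gb'z)\sim\rho(\gb)^{2\eta n}r(\qb\gb'z)$, a contradiction. By compactness, $\sup_za_n(z)<1$ for some $n$. Iterating this bound proves (a).

(b) By the Cauchy--Schwarz inequality,
\[
\delta_l(y,z):=\sqrt{r(y)r(z)}-\E\sqrt{r(\Pi_ly)r(\Pi_lz)}\ge0.
\]
So $b_n=\E\sqrt{r(\Pi_ny)r(\Pi_nz)}$ is nonincreasing, and $\E[\delta_l(\Pi_ny,\Pi_nz)]=b_n-b_{n+l}\to0$ as $n\to\infty$. Define
\[
\Psi(\gb)=\sum_{l\ge1}2^{-l}\iint\delta_l(\gb y,\gb z)\,\dd y\,\dd z,
\]
with uniform measures on the sphere. This function is continuous and homogeneous of degree $2\eta$. By dominated convergence, $\E[\Psi(\Pi_n)]\to0$.

Suppose that $\Psi(\gb)=0$, and let $E$ be the range of $\gb$. The equality case of Cauchy--Schwarz gives
\[
r(\hb y)r(z)=r(\hb z)r(y),\qquad y,z\in E,\ \hb\in\cS.
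\]
By homogeneity and continuity, this extends to $\hb=\qb\gb'$ with $\gb'\in\cS$. If $\dim E\ge2$, use \eqref{eq:hit} to choose $z\in E$ and $\gb'$ with $\hb z\ne0$. As $\hb$ has rank one, it kills some nonzero $y\in E$, and the identity fails.

Thus $\Psi>0$ on matrices of rank at least two. By compactness, for each $\eps>0$,
\[
\|\gb\|^{2\eta-\beta}\sigma_2(\gb)^\beta\le\eps^\beta\|\gb\|^{2\eta}+C_\eps\Psi(\gb).
\]
Since $\E\|\Pi_n\|^{2\eta}$ is bounded, (b) follows.
\end{proof}

By (a), equation \eqref{eq:gen} has a unique solution, and $\E\|\Xb\|^s<\infty$ for $s<\eta$. Write $R=R_+$ and
\[
D_n(\xb)=\min\{R(\xb),1\}-\E\min\{R(\Pi_n\xb\Pi_n^\top),1\}.
\]
Then $0\le D_n\le1$, by Jensen's inequality and Lemma \ref{lem:eigen}.

\begin{lemma}\label{lem:flux}
As $t\to\infty$,
\[
t^\eta\E[D_1(\Xb/t)]\to\Phi:=\E[R(\Gb\Xb\Gb^\top+\Bb)-R(\Gb\Xb\Gb^\top)].
\]
Moreover, $\P(\|\Xb\|>t)\le Ct^{-\eta}$ for all $t>0$.
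\end{lemma}

\begin{proof}
Put $\Yb=\Pi_n\Xb'\Pi_n^\top$. By \eqref{eq:iter},
\[
t^\eta\E[D_n(\Xb/t)]=\E\big[\min\{R(\Yb+\Xb_n),t^\eta\}-\min\{R(\Yb),t^\eta\}\big].
\]
The integrand is bounded in absolute value by
\[
C\|\Xb_n\|^\eta+C\,\mathbf 1_{\eta>1}\|\Xb_n\|\,\|\Pi_n\|^{2\eta-2}\|\Xb'\|^{\eta-1}.
\]
This is integrable, by independence and H\"older's inequality. So the left side is bounded in $t$ for each $n$, and for $n=1$ it converges to $\Phi$.

Replacing $\Bb$ by $\|\Bb\|\id$ can only increase $\|\Xb\|$. For the tail bound we may thus assume $\Bb\ge0$. The set $\{\xb\ge0\colon1\le R(\xb)\le2\}$ is bounded, and $\Pi_n\to0$ in probability. Hence $D_n\ge1/2$ on this set for some $n$. It follows that $\P(u\le R(\Xb)\le2u)\le C/u$ for all $u>0$. Summing over dyadic intervals completes the proof.
\end{proof}

\begin{lemma}\label{lem:CD}
Let $h$ be a bounded even function on $\R^N\setminus\{0\}$ such that $h(y)-h(y')\to0$ uniformly as $|y-y'|/|y|\to0$. Suppose that $\E[(r^*h)(\Gb^\top y)]=(r^*h)(y)$ for all $y$, where $(r^*h)(0)=0$. Then $h$ is constant.
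\end{lemma}

\begin{proof}
Fix a proximal $\gb\in\cS$, with $\rho=\rho(\gb)$ and limit projection $\qb$. Let $k$ be any function that satisfies the hypotheses and attains its supremum $M$ at a point $y_0$. Since $r^*$ satisfies the same mean value identity as $r^*k$, we have $k(\hb^\top y_0)=M$ whenever $\hb\in\cS$ and $\hb^\top y_0\ne0$.

By the transposed form of \eqref{eq:hit}, there is $y_1\in\cS^\top y_0$ with $w:=\qb^\top y_1\ne0$. Since $(\gb^\top)^ny_1=\pm\rho^n(w+o(1))$, we obtain
\begin{equation}\label{eq:max}
k(\rho^nw)\to M.
\end{equation}

Now let $M=\sup_y(h(\rho y)-h(y))$, and let $(y_n)$ be a maximizing sequence. By the Arzel\`a--Ascoli theorem, along a subsequence $h(|y_n|\,\cdot)\to\tilde h$ locally uniformly and $y_n/|y_n|\to y_0$. The function $k(y)=\tilde h(\rho y)-\tilde h(y)$ satisfies the hypotheses and attains its supremum $M$ at $y_0$. The partial sums of $\sum_nk(\rho^nw)$ telescope and are bounded, so \eqref{eq:max} forces $M=0$.

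The same holds for $-h$, so $h(\rho y)=h(y)$. By (ii) and continuity, $h$ is invariant under all dilations. It therefore attains its maximum and its minimum. By \eqref{eq:max}, applied to $h$ and $-h$, both equal the value of $h$ on the range of $\qb^\top$.
\end{proof}

\begin{lemma}\label{lem:stat}
Let $\Lambda$ be a measure on $\Sym(N)\setminus\{0\}$ with $\Lambda(\|\xb\|>u)\le Cu^{-\eta}$ for all $u>0$. Suppose that $\Lambda$ is stationary, that is,
\[
\int f\,\dd\Lambda=\E\int f(\Gb\xb\Gb^\top)\Lambda(\dd\xb)\qquad\mbox{for all Borel $f\ge0$ with $f(0)=0$}.
\]
Then $\Lambda=a_+\Lambda_++a_-\Lambda_-$ for some $a_\pm\ge0$.
\end{lemma}

\begin{proof}
We have $\sigma_2(\gb\xb\gb^\top)\le\sigma_2(\gb)\|\gb\|\|\xb\|$. By stationarity and Lemma \ref{lem:contr}(b),
\[
\Lambda(\sigma_2(\xb)>u)\le Cu^{-\eta}\,\E[\|\Pi_n\|^\eta\sigma_2(\Pi_n)^\eta]\to0.
\]
So $\Lambda$ lives on the matrices $\pm zz^\top$. Its restrictions to the two signs are stationary, and we may assume that it lives on $\{zz^\top\}$. The measure $\Lambda_+$ also satisfies the hypotheses, because $\nu$ is an eigenmeasure.

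Let $f$ be bounded and Lipschitz, and vanish near $0$. Put $F_\Lambda(\gb)=\int f(\gb\xb\gb^\top)\Lambda(\dd\xb)$, so that $\E[F_\Lambda(\gb\Gb)]=F_\Lambda(\gb)$ and $F_\Lambda(0)=0$. Let $\beta=\min\{1,\eta/2\}$. If $\|\gb\|,\|\gb'\|\le a$ and $\|\gb-\gb'\|\le\eps a$, then
\begin{equation}\label{eq:mod}
|F_\Lambda(\gb)-F_\Lambda(\gb')|\le C\int_{a^2\|\xb\|\ge c}(\eps a^2\|\xb\|)^\beta\,\Lambda(\dd\xb)\le C\eps^\beta a^{2\eta}.
\end{equation}

First take $f(\xb)=\varphi(\xb_{11})$. By \eqref{eq:mod}, Lemma \ref{lem:CD} applies to
\[
h(y)=\frac{F_\Lambda(e_1y^\top)}{r^*(y)}=\frac1{r^*(y)}\int\varphi(y^\top\xb y)\Lambda(\dd\xb).
\]
Letting $\varphi\uparrow\mathbf 1_{(1,\infty)}$, we find $a_+\ge0$ such that
\[
\Lambda(y^\top\xb y>1)=a_+r^*(y)=a_+\Lambda_+(y^\top\xb y>1)\qquad\mbox{for all }y.
\]
Thus the images of $\Lambda$ and $a_+\Lambda_+$ under each map $\xb\mapsto y^\top\xb y$ agree on $(0,\infty)$.

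Now let $f$ be general. By what we have just shown, $F=F_\Lambda-a_+F_{\Lambda_+}$ vanishes on matrices of rank at most one. Apply \eqref{eq:mod} with $\gb'$ a best rank one approximation of $\gb$. This gives $|F(\gb)|\le C\|\gb\|^{2\eta-\beta}\sigma_2(\gb)^\beta$. Hence $F(\id)=\E[F(\Pi_n)]\to0$ by Lemma \ref{lem:contr}(b), and $\Lambda=a_+\Lambda_+$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:flux}, the measures $\Lambda^t=t^\eta\P(t^{-1}\Xb\in\cdot)$ satisfy $\Lambda^t(\|\xb\|>u)\le Cu^{-\eta}$ for all $t,u>0$. They are therefore relatively compact. Let $\Lambda$ be a limit along a sequence $t\to\infty$. It obeys the same bound.

Let $f$ be bounded and Lipschitz, and vanish on $\{\|\xb\|\le2c\}$. Put $\Yb=\Gb\Xb\Gb^\top$. For $\eps<c$,
\[
t^\eta\E\big|f\big(\tfrac{\Yb+\Bb}t\big)-f\big(\tfrac\Yb t\big)\big|\le Ct^\eta\P(\|\Bb\|>\eps t)+C\eps\,t^\eta\P(\|\Yb\|>ct).
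\]
The first term tends to $0$. The second is at most $C\eps\,\E\|\Gb\|^{2\eta}$. Hence
\[
\int f\,\dd\Lambda=\lim\E\int f(\Gb\xb\Gb^\top)\Lambda^t(\dd\xb)=\E\int f(\Gb\xb\Gb^\top)\Lambda(\dd\xb),
\]
by dominated convergence with dominating variable $C\|\Gb\|^{2\eta}$. Lemma \ref{lem:stat} gives $\Lambda=a_+\Lambda_++a_-\Lambda_-$.

It remains to find $a_\pm$. The function $D_1$ is bounded and continuous, and
\[
D_1(\xb)=\E(R(\Gb\xb\Gb^\top)-1)_+-(R(\xb)-1)_+\le\E(\|\Gb\|^{2\eta}\|\xb\|^\eta-1)_+.
\]
Consequently, for $\eps<1$ and uniformly in $t$,
\begin{align*}
\int_{\|\xb\|\le\eps}D_1\,\dd\Lambda^t&\le\E\Big[\|\Gb\|^{2\eta}\int_{\|\Gb\|^{-2}<\|\xb\|\le\eps}\|\xb\|^\eta\Lambda^t(\dd\xb)\Big]\\
&\le C\,\E\big[\|\Gb\|^{2\eta}(1+\log^+\|\Gb\|);\ \|\Gb\|^2>1/\eps\big].
\end{align*}
This tends to $0$ with $\eps$, and the same bound holds for $\Lambda$. Lemma \ref{lem:flux} now yields $\int D_1\,\dd\Lambda=\Phi$. Since $D_1$ vanishes on negative semidefinite matrices, $a_+\int D_1\,\dd\Lambda_+=\Phi$.

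For a random variable $\xi\ge0$ with $\E[\xi\log^+\xi]<\infty$, direct integration gives
\[
\int_0^K\E(w\xi-1)_+\frac{\dd w}{w^2}=\E[\xi\log\xi]+(\log K-1)\E\xi+O(1/K).
\]
We apply this to $\xi=r(\Gb v)$ and to the constant $r(v)$, which have equal means. After the substitution $w=u^\eta$, we obtain $\int D_1\,\dd\Lambda_+=\mathfrak m<\infty$.

If $\Bb\ge0$ and $\P(\Bb\neq0)>0$, then $\Xb\ge0$, and $\Phi>0$ because the support of $\nu^*$ spans $\R^N$. The number $\mathfrak m$ does not depend on $\Bb$, so the case $\Bb=\id$ shows that $\mathfrak m>0$. Hence $a_+=c_+$ in general. Replacing $\Bb$ by $-\Bb$ gives $a_-=c_-$. All limit points coincide, which proves the convergence.

Finally, the sets $\{\lambda_k(\xb)>1\}$ and $\{y^\top\xb y>1\}$ are bounded away from $0$, and their boundaries are null by homogeneity. The set $\{\lambda_k(\xb)>1\}$ is itself null for $k\ge2$. The remaining assertions follow.
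\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
The solution of \eqref{eq:inv} is invariant, so it also solves \eqref{eq:gen} with $\Gb=\Ab^{1/2}\Ub$. This change does not affect the law of $\Mb_n$. Condition (iii) follows from \eqref{eq:norm} and from the bound $\|\xb\|\le N\max_i\xb_{ii}$ for $\xb\ge0$.

The law of $\Gb$ is invariant under left and right multiplication by $O(N)$, which gives (i). Its support contains a matrix $\mathrm{diag}(a_1,\dots,a_N)$ with $a_1\ge\dots\ge a_N\ge0$ and $a_1>a_N$, together with all permutations of it. Multiply $N-1$ such permutations, each with $a_1$ in position $1$, and with $a_N$ in positions $2,\dots,N$ respectively. The result is $\gb=\mathrm{diag}(b_1,\dots,b_N)\in\cS$ with $b_1>b_i\ge0$ for $i>1$.

Let $\ub_\phi$ be the rotation by a small angle $\phi$ in the first two coordinates. Then $\gb\ub_\phi\in\cS$ is proximal. Its spectral radius is the larger root of $\lambda^2-(b_1+b_2)\lambda\cos\phi+b_1b_2$, a non-constant continuous function of $\phi$. This gives (ii).

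We may take $\nu$ and $\nu^*$ uniform. With $b=\E|\Ub_{11}|^{2\eta}$, we have $r(z)=r^*(z)=b|z|^{2\eta}$ and $\mathfrak m=b\,\eta\,\E[\Ab_{11}^\eta\log\Ab_{11}]$. For each unit vector $v$, the pair $(v^\top\Gb\Xb\Gb^\top v,\,v^\top\Bb v)$ has the law of $(\Ab_{11}\Xb_{11},\Bb_{11})$. Substituting in Theorem \ref{thm:main} gives the stated formulas.
\end{proof}

\section{Tails of the lower eigenvalues}\label{sec:lower}

In this section $(\Ab,\Bb)$ is an invariant model. The pivots of $\xb\ge0$ are
\[
d_i(\xb)=\det\xb^{[i]}/\det\xb^{[i-1]},
\]
where $\det\xb^{[0]}=1$, and $d_i(\xb)=0$ if $\det\xb^{[i]}=0$. For lower triangular $\gb$ we have
\begin{equation}\label{eq:pivot}
d_i(\gb\xb\gb^\top)=d_i(\gb\gb^\top)\,d_i(\xb).
\end{equation}
Fix $k\le N$. For $s\in[0,\infty)^k$ and $j\le k$, write $\|s\|_1=\sum_is_i$ and
\[
d(\xb)^{s|j}=\prod_{i\le j}d_i(\xb)^{s_i},\qquad \lambda(\xb)^{s|j}=\prod_{i\le j}\lambda_i(\xb)^{s_i},\qquad H_j(s)=\E\big[d(\Ab)^{s|j};\ d_j(\Ab)>0\big].
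\]
Each $H_j$ is convex and lower semicontinuous, and depends only on $s_1,\dots,s_j$. We set $H_0=1$ and
\[
K_k=\{s\in[0,\infty)^k\colon H_j(s)\le1\mbox{ for }j=1,\dots,k\},\qquad \kappa_k=\sup_{s\in K_k}\|s\|_1.
\]

\begin{thm}\label{thm:lower}
Assume that
\begin{enumerate}
\item[(i)] $\E[\Ab_{11}^\eta]=1$ for some $\eta>0$, and $\P(\Ab_{11}=1)<1$,
\item[(ii)] $\P(\operatorname{rank}\Ab\ge k,\ \Bb\ne0)>0$,
\item[(iii)] $\E\|\Ab\|^p+\E\|\Bb\|^p<\infty$ for some $p>\kappa_k$.
\end{enumerate}
Then, for all $x_1\ge\dots\ge x_k>0$, the solution of \eqref{eq:inv} satisfies
\[
\lim_{t\to\infty}\frac{\log\P\big(\lambda_1(\Xb)>t^{x_1},\dots,\lambda_k(\Xb)>t^{x_k}\big)}{\log t}=-I(x),\qquad I(x):=\max_{s\in K_k}\langle s,x\rangle.
\]
In particular, $\P(\lambda_k(\Xb)>t)=t^{-\kappa_k+o(1)}$.
\end{thm}

\begin{remark}
We have $\eta=\kappa_1\le\kappa_2\le\cdots$. If (i) holds and $\Ab$ is a.s.\ invertible, every $\kappa_k$ is finite. Indeed, the support of $\Ab$ then contains a positive definite diagonal matrix whose $j$th entry exceeds $1$. So $H_j(s)\ge c\,\delta^{s_1+\dots+s_{j-1}}(1+\delta)^{s_j}$ for some $\delta>0$, and the coordinates of $s\in K_k$ are bounded one after another.
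\end{remark}

The $k$ constraints correspond to $k$ phases of the recursion. In phase $j$, the top $j$ eigenvalues move on the logarithmic scale, while the others are left behind. The main point of the lower bound is that the path given by convex duality keeps the eigenvalues in their order.

\subsection{Auxiliary lemmas}
We assume (i)--(iii). Since $d_i(\Ab)\le\Ab_{ii}$, H\"older's inequality gives $H_j(s)\le\E[\Ab_{11}^{s_1+\dots+s_j}]$. Hence all $H_j$ are finite and smooth on
\[
\mathcal O=\{s\in(0,\infty)^k\colon\|s\|_1<p\}.
\]
Call $s\in(0,\infty)^k$ \emph{strictly feasible} if $H_j(s)<1$ for all $j=1,\dots,k$. The point $s^0=\frac\eta{2k}(1,\dots,1)$ is strictly feasible. By convexity, such points are dense in the compact set $K_k$.

\begin{lemma}\label{lem:compare}
For $s\in\mathcal O$ and $j\le k$ there is $C$ such that, for all $n\geq 1$ and $\xb\ge0$,
\[
\E\big[\lambda(\Pi_n\xb\Pi_n^\top)^{s|j}\big]\le C\,H_j(s)^n\,\lambda(\xb)^{s|j}.
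\]
\end{lemma}

\begin{proof}
For $\zb\ge0$ diagonal with nonincreasing entries and $\ub\in O(N)$, the Cauchy--Binet formula gives
\[
(\det\ub^{[i]})^2\prod_{l\le i}\lambda_l(\zb)\le\det(\ub\zb\ub^\top)^{[i]}\le\prod_{l\le i}\lambda_l(\zb).
\]
Hence there is $c=c(N)>0$ such that, for every $\zb\ge0$, the event
\[
E(\zb)=\big\{c\lambda_i(\zb)\le d_i(\Ub\zb\Ub^\top)\le c^{-1}\lambda_i(\zb)\mbox{ for all }i\big\}
\]
has probability at least $3/4$.

Put $\Zb=\xb^{1/2}\Mb_n\xb^{1/2}$. Given $\Zb$, the event $E(\Zb)\cap E(\xb)$ has probability at least $1/2$. Therefore
\[
\E[\lambda(\Zb)^{s|j}]\le2c^{-\|s\|_1}\,\E\big[d(\Ub\Zb\Ub^\top)^{s|j};\ E(\xb)\big].
\]
Given $\Ub$, invariance of $\Mb_n$ lets us replace $\Ub\xb^{1/2}$ by a lower triangular factor of $\Ub\xb\Ub^\top$. By \eqref{eq:chol} and \eqref{eq:pivot},
\[
\E\big[d(\Ub\Zb\Ub^\top)^{s|j}\mid\Ub\big]=H_j(s)^n\,d(\Ub\xb\Ub^\top)^{s|j}.
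\]
On $E(\xb)$, the last factor is at most $c^{-\|s\|_1}\lambda(\xb)^{s|j}$.
\end{proof}

\begin{lemma}\label{lem:moment}
If $s$ is strictly feasible, then $\E[\lambda(\Xb)^{s|j}]<\infty$ for all $j\le k$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $\Yb=\Pi_m\Xb_n'\Pi_m^\top$. Weyl's inequality gives $\lambda_i(\Yb+\Xb_m)\le2\max\{\lambda_i(\Yb),\|\Xb_m\|\}$. Since $\lambda_i(\Yb)$ is nonincreasing in $i$,
\[
\lambda(\Yb+\Xb_m)^{s|j}\le2^{\|s\|_1}\sum_{l=0}^j\lambda(\Yb)^{s|l}\,\|\Xb_m\|^{s_{l+1}+\dots+s_j}.
\]
We have $\lambda_i(\Yb)\le\|\Pi_m\|^2\lambda_i(\Xb_n')$ and $\|s\|_1\le\kappa_k<p$. So a term with $l<j$ has expectation at most
\[
\E\big[(1+\|\Pi_m\|^2+\|\Xb_m\|)^p\big]\;\E[\lambda(\Xb)^{s|l}],
\]
which is finite and independent of $n$.

Put $u_n=\E[\lambda(\Xb_n)^{s|j}]$. Applying Lemma \ref{lem:compare} to the term $l=j$ and using \eqref{eq:iter}, we get
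\[
u_{n+m}\le CH_j(s)^mu_n+C_m,
\]
with $C$ independent of $m$ and $n$. Choose $m$ with $CH_j(s)^m\le1/2$. Since $u_0=0$, we have $u_{nm}\le2C_m$ for all $n$. Monotone convergence finishes the proof.
\end{proof}

The next lemma comes from the Weyl group symmetry of spherical functions; see \cite[Chapter XIV]{FK}. We need only its simplest case. The Legendre function
\[
P_u(\cosh w)=\frac1{2\pi}\int_0^{2\pi}(\cosh w+\sinh w\cos\phi)^u\,\dd\phi
\]
is convex in $u$ and satisfies the classical identity $P_u=P_{-1-u}$. It is therefore nonincreasing for $u\le-1/2$ and nondecreasing for $u\ge-1/2$.

\begin{lemma}\label{lem:sign}
Let $s\in\mathcal O$ and $i<j\le k$. Then $(\partial_i-\partial_{i+1})H_j(s)$ is nonnegative if $s_{i+1}\le s_i+1/2$, and nonpositive otherwise.
\end{lemma}

\begin{proof}
Conjugate $\Ab$ by a uniform rotation in the coordinates $i,i+1$. This preserves the law of $\Ab$ and every $\det\Ab^{[l]}$ with $l\ne i$. On $\{d_j>0\}$, it conjugates by a plane rotation the $2\times2$ Schur complement of $\Ab^{[i-1]}$ in $\Ab^{[i+1]}$. That complement has upper left entry $d_i$ and determinant $d_id_{i+1}$. Write its eigenvalues as $ae^{\pm w}$.

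Averaging over the rotation replaces $d_i^{s_i}d_{i+1}^{s_{i+1}}$ by $a^{s_i+s_{i+1}}P_{s_i-s_{i+1}}(\cosh w)$. Moving $s$ in the direction $e_i-e_{i+1}$ changes only the index of $P$. The claim follows from the monotonicity of $P_u$, and from its symmetry when $s_i-s_{i+1}=-1/2$.
\end{proof}

Let $\mathcal C_j=\{y\in\R^j\colon y_1\ge\dots\ge y_j\ge0\}$. For $y\in\mathcal C_j$ define
\[
J(y)=\sup_{\eps>0}\,\limsup_{L\to\infty}\,-\frac1L\log\P\big(\lambda_i(\Xb)\ge e^{L(y_i-\eps)}\mbox{ for }i\le j\big),
\]
with $J=0$ when $j=0$. We regard $\nabla H_j$ as a vector in $\R^j$, padded with zeros when needed.

\begin{lemma}\label{lem:moves}
Let $1\le j\le k$.
\begin{enumerate}
\item[(a)] If $y\in\mathcal C_{j-1}$, then $J(y,0)\le J(y)$.
\item[(b)] Let $s\in\mathcal O$ with $H_j(s)=1$, let $v=\nabla H_j(s)$, and let $\theta>0$. If $y$ and $y+\theta v$ belong to $\mathcal C_j$, then $J(y+\theta v)\le J(y)+\theta\langle s,v\rangle$.
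\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we use \eqref{eq:iter} and condition on $\Xb'=\xb$, where $\lambda_i(\xb)\ge e^{L(y_i-\eps)}$ for every coordinate $y_i$ of $y$. By invariance, we may take $\xb$ diagonal with nonincreasing entries. Then $\xb\ge e^{-\eps L}(\db\oplus0)$, where $\db=\mathrm{diag}(e^{Ly_i})$.

(a) Let $\qb$ be the orthogonal projection onto the first $j-1$ coordinates, so that $\db\oplus0\ge\qb$. The matrix $\Zb=\Ab^{1/2}\xb\Ab^{1/2}+\Bb$ satisfies
\[
\lambda_i(\Zb)\ge e^{L(y_i-\eps)}\lambda_{j-1}(\Ab^{[j-1]})\quad(i<j),\qquad \lambda_j(\Zb)\ge e^{-\eps L}\lambda_j(\Ab^{1/2}\qb\Ab^{1/2}+\Bb).
\]
It suffices to show that, with positive probability, the two random factors are both positive.

On the event in (ii), there is a subspace $E$ of dimension $j-1$ such that $\Ab^{1/2}$ is injective on $E$ and $\Ab^{1/2}E$ does not contain the range of $\Bb$. These are open conditions on $E$, so a uniformly distributed $E$ satisfies them with positive probability. By invariance, so does the range of $\qb$. This is what we needed.

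(b) Take $n=\lfloor\theta L\rfloor$ steps and discard $\Xb_n\ge0$. By \eqref{eq:chol}, the top $j$ eigenvalues of $\Pi_n(\db\oplus0)\Pi_n^\top$ are distributed as the eigenvalues of $\Wb\Wb^\top$, where
\[
\Wb=\db^{1/2}\,\Tb_1^{[j]}\cdots\Tb_n^{[j]}.
\]
Let $\mathbb Q$ be the law under which the $\Ab_m$ are iid, each with density $d(\Ab_m)^{s|j}$ with respect to its original law. Under $\mathbb Q$, the blocks $\Tb_m^{[j]}$ are invertible, $\log^+\|\Ab_m\|$ is integrable, and $(\log d_i(\Ab_m))_{i\le j}$ is integrable with mean $v$.

Write $\Tb_m^{[j]}=\mathbf N_m\Delta_m^{1/2}$, with $\mathbf N_m$ unipotent lower triangular and $\Delta_m$ the diagonal matrix of pivots. With $\mathbf D_m=\db\Delta_1\cdots\Delta_m$,
\[
\Wb=\mathbf V\,\mathbf D_n^{1/2},\qquad \mathbf V=\prod_{m=1}^n\big(\mathbf D_{m-1}^{1/2}\mathbf N_m\mathbf D_{m-1}^{-1/2}\big).
\]
By the strong law of large numbers, $\mathbb Q$-a.s.\ and uniformly in $m\le n$,
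\[
\log(\mathbf D_m)_{ii}=Ly_i+mv_i+o(L),\qquad \|\mathbf N_m\|\le e^{o(L)}.
\]
By convexity, $Ly+mv\in\mathcal C_j$ for all $m\le n$. So each factor of $\mathbf V$ is unipotent lower triangular, with entries bounded by $e^{o(L)}$.

A product of $n$ unipotent lower triangular $j\times j$ matrices with entries bounded by $K\ge1$ has entries bounded by $C(nK)^{j-1}$. Since $\det\mathbf V=1$, both $\|\mathbf V\|$ and $\|\mathbf V^{-1}\|$ are $e^{o(L)}$. Therefore
\[
\lambda_i(\Wb\Wb^\top)=e^{L(y_i+\theta v_i)+o(L)}\qquad\mathbb Q\mbox{-a.s.}
\]
The density of $\mathbb Q$ on the first $n$ steps is $e^{L\theta\langle s,v\rangle+o(L)}$, $\mathbb Q$-a.s. Changing the measure back, we get
\[
\P\big(\lambda_i(\Wb\Wb^\top)\ge e^{L(y_i+\theta v_i-\eps)}\mbox{ for }i\le j\big)\ge e^{-L\theta\langle s,v\rangle-o(L)}.
\]
As $\eps$ is arbitrary, (b) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

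\begin{proof}
For strictly feasible $s$, Lemma \ref{lem:moment} and Markov's inequality bound the probability in the theorem by $Ct^{-\langle s,x\rangle}$. Such $s$ are dense in $K_k$, which gives the upper bound.

For the lower bound, it suffices to prove that $J(x)\le I(x)$ on $\mathcal C_k$. Indeed, if $x_k>0$, we apply this to $(1+a)x$, take $\eps<ax_k$ in the definition of $J$, and let $a\downarrow0$.

For $0<\delta<\eta/(4k)$, let $s$ maximize $\langle\cdot,x\rangle$ on $K_k\cap[\delta,\infty)^k\subset\mathcal O$, and call the maximum $I_\delta$. The point $s^0$ verifies Slater's condition. By the Karush--Kuhn--Tucker theorem, there are $\theta,\zeta\in[0,\infty)^k$ with
\begin{equation}\label{eq:KKT}
x+\zeta=\sum_{j=1}^k\theta_j\nabla H_j(s),\qquad \theta_j(1-H_j(s))=0,\qquad \zeta_i(s_i-\delta)=0.
\end{equation}
Put $y^{(j)}=\sum_{l\le j}\theta_l\nabla H_l(s)\in\R^j$. We claim that $y^{(j)}\in\mathcal C_j$ for all $j$.

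First, $y^{(j)}_j=\theta_j\partial_jH_j(s)\ge0$. Indeed, if $\theta_j>0$, then $H_j(s)=1$. Setting $s_j=0$ gives a value of $H_j$ that is at most $H_{j-1}(s)\le1$. Convexity then yields $\partial_jH_j(s)\ge0$.

Next, fix $i<k$ and consider the gaps $g_j=y_i^{(j)}-y_{i+1}^{(j)}$ for $i\le j\le k$. We have $g_i=y^{(i)}_i\ge0$, and
\[
g_j-g_{j-1}=\theta_j(\partial_i-\partial_{i+1})H_j(s),\qquad j>i.
\]
By Lemma \ref{lem:sign}, the sign of these increments does not depend on $j$. If $s_{i+1}\le s_i+1/2$, they are nonnegative, so $g_j\ge g_i\ge0$. Otherwise they are nonpositive. In that case $s_{i+1}>\delta$, so $\zeta_{i+1}=0$ and
\[
g_j\ge g_k=x_i+\zeta_i-x_{i+1}\ge0.
\]
This proves the claim.

We now apply parts (a) and (b) of Lemma \ref{lem:moves} alternately, skipping (b) when $\theta_j=0$. This gives
\[
J(x)\le J(x+\zeta)\le\sum_j\theta_j\langle s,\nabla H_j(s)\rangle=\langle s,x+\zeta\rangle=I_\delta+\delta\|\zeta\|_1.
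\]
Let $s'$ attain $I_{2\delta}$. By \eqref{eq:KKT} and convexity,
\[
\langle s'-s,x+\zeta\rangle\le\sum_j\theta_j(H_j(s')-1)\le0,\qquad \langle s'-s,\zeta\rangle\ge\delta\|\zeta\|_1.
\]
Hence $\delta\|\zeta\|_1\le I_\delta-I_{2\delta}$. As $\delta\downarrow0$ we have $I_\delta\to I(x)$, and therefore $J(x)\le I(x)$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\Ab=\Bb$ have the matrix Beta prime law $\mathcal B'_{\alpha,\alpha+\beta}(N)$ of \cite{ABO,KS}, with $\alpha,\beta>(N-1)/2$. By its Wishart representation and Bartlett's decomposition, the pivots are independent scalar Beta prime variables with parameters
\[
a_i=\alpha-\tfrac{i-1}2,\qquad b_i=\alpha+\beta-\tfrac{N-i}2.
\]
At the point $s_i=b_i-a_i$, all $H_j$ equal $1$, and $\partial_iH_j=v_i:=\psi(b_i)-\psi(a_i)$ for $i\le j$. Here $\psi$ is the digamma function. Since $0<v_1<\dots<v_k$, the vector $(1,\dots,1)$ is a nonnegative combination of the gradients $\nabla H_j$. So this point is optimal, and $\kappa_k=k(\beta-\frac{N-k}2)$. This agrees with the exponent $\eta_k$ obtained from the explicit density in \cite[Section 5]{KS}.
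\end{example}

The agreement does not extend to general models.

\begin{proposition}\label{prop:counter}
Let $N=2$, $\Bb=\id$ and $\Ab=\xi\,\Ub\,\mathrm{diag}(e^w,e^{-w})\,\Ub^\top$, where $\log\xi$ is normal with mean $-3$ and variance $2$. The positive root of $\E[\det(\Ab)^{q/2}]=1$ is $q=3$. For all small $w>0$, however, $\kappa_2>3$,
\[
\P(\lambda_2(\Xb)>t)=t^{-\kappa_2+o(1)}\qquad\mbox{and}\qquad\E[\lambda_2(\Xb)^{\kappa_2}]<\infty.
\]
In particular, $\P(\lambda_2(\Xb)>t)$ is not asymptotic to $ct^{-\kappa}$ for any $c,\kappa>0$.
\end{proposition}

\begin{proof}
We have $\E[\det(\Ab)^{q/2}]=\E[\xi^q]=e^{q(q-3)}$, and
\[
H_2(s)=e^{\|s\|_1(\|s\|_1-3)}P_{s_1-s_2}(\cosh w),\qquad H_1(s)=H_2(s_1,0).
\]
The minimum of $P_u(\cosh w)$ is attained at $u=-1/2$, and it is less than $P_0=1$. Define $\kappa>3$ by $e^{\kappa(\kappa-3)}P_{-1/2}(\cosh w)=1$. Then $\kappa_2\le\kappa$.

Let $s=(\frac\kappa2-\frac14,\frac\kappa2+\frac14)$, so that $H_2(s)=1$. As $w\to0$, we have $s\to(\frac54,\frac74)$ and $H_1(s)\to e^{-35/16}$. For small $w$, therefore, $s_1>1$, $H_1(s)<1$ and $\kappa_2=\kappa$. Since $H_1$ is continuous and unbounded, it takes the value $1$ at some $\eta>s_1$. Thus Theorem \ref{thm:lower} applies.

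For $\xb>0$, let $V(\xb)=\det(\xb)^{s_2}\Tr(\xb)^{-1/2}\asymp\lambda_1(\xb)^{s_1}\lambda_2(\xb)^{s_2}$. With $u=\lambda_2(\xb)/\Tr(\xb)\le1/2$, invariance gives $\E[V(\Ab^{1/2}\xb\Ab^{1/2})]=\varphi(u)V(\xb)$, where
\[
\varphi(u)=\E\big[\det(\Ab)^{s_2}\big((1-u)\Ab_{11}+u\Ab_{22}\big)^{-1/2}\big].
\]
The function $\varphi$ is strictly convex, and $\varphi(0)=\varphi(1)=H_2(s)=1$. Hence $\varphi(u)\le1-cu$ on $[0,1/2]$. Also, $uV(\xb)\ge c\lambda_2(\xb)^\kappa$ because $s_1>1$.

If $\yb>0$ and $\zb=\yb+\id$, then $\det\zb-\det\yb\le\Tr\zb$. Since $s_2>1$, it follows that
\[
V(\zb)-V(\yb)\le s_2\det(\zb)^{s_2-1}\Tr(\zb)^{1/2}\le C\lambda_1(\zb)^{s_1}\lambda_2(\zb)^{s_2-1}.
\]
The point $(s_1,s_2-1)$ is strictly feasible, by convexity. Lemma \ref{lem:moment} therefore gives
\[
\E[V(\Xb_{n+1})]\le\E[V(\Xb_n)]-c\,\E[\lambda_2(\Xb_n)^\kappa]+C,\qquad n\ge1,
\]
with constants independent of $n$. All these expectations are finite, and $V\ge0$. Summing over $n$ and using monotone convergence, we obtain $\E[\lambda_2(\Xb)^\kappa]\le C/c$.
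\end{proof}

\section{Weak convergence}\label{sec:weak}

Let $\A,\B\ge0$ be bounded elements of a tracial $W^*$-probability space with faithful trace $\tau$, and let $\B\ne0$. Form the partial sums $\X_n$ as in Section \ref{sec:pre}, from free copies of $(\A^{1/2},\B)$. We use two facts from \cite[Theorem 1.3 and Section 3.1]{BKS}. If $\tau(\A)=1$ and $\A\ne1$, then $\X_n$ converges in distribution to the free perpetuity $\X$, and $\mu_\A^{\boxtimes n}\to\delta_0$ weakly.

Let $(\Ab^{(N)},\Bb^{(N)})$ be invariant models of size $N$. The partial sums $\Xb_n^{(N)}$ increase with $n$, so their eigenvalues have limits in $[0,\infty]$. Let $\mu_N$ be the expected empirical distribution of these limits. Whenever the series converges, $\mu_N=\mu_{\Xb^{(N)}}$. With this convention no existence assumption is needed.

\begin{thm}\label{thm:free}
Assume, as in \cite[Theorem 6.2]{KS}, that for every $n$, a family of $n$ independent copies of $((\Ab^{(N)})^{1/2},\Bb^{(N)})$ converges in noncommutative distribution, with respect to $\E\tr$, to $n$ free copies of $(\A^{1/2},\B)$.

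Then $\mu_N$ converges weakly to a probability measure on $[0,\infty)$ if and only if $\tau(\A)\le1$ and $\A\ne1$. In that case the limit is $\mu_\X$.
\end{thm}

\begin{proof}
The case $\tau(\A)<1$ is \cite[Theorem 6.2]{KS}. We drop the superscript $N$ and write $\mu_{N,n}=\mu_{\Xb_n}$. By convergence of moments, for fixed $n$ we have $\mu_{N,n}\to\mu_{\X_n}$ and $\mu_{\Mb_n}\to\mu_\A^{\boxtimes n}$ weakly. In Steps 1--3 we assume that $\tau(\A)=1$ and $\A\ne1$. We put $\Zb=\Ab-\id$, so that $\E\Zb=\alpha_N\id$ with $\alpha_N\to0$.

\smallskip\noindent\emph{Step 1: a variance bound.}
Let $b=\E[\Zb_{12}^2]$ and $a=\E[\Zb_{11}^2]-b$. Since $\Zb_{12}\eqd(\Zb_{11}-\Zb_{22})/2$, we have $a\ge0$. Diagonalizing a symmetric matrix $\yb$ gives
\begin{equation}\label{eq:var}
\E\tr(\yb\Zb\yb\Zb)=a\tr(\yb^2)+Nb\,(\tr\yb)^2.
\end{equation}
The choice $\yb=\id$ shows that $a+Nb\to\tau((\A-1)^2)>0$. Taking for $\yb$ an independent copy $\Zb'$ gives $a\,\E\tr(\Zb^2)\le\E\tr(\Zb'\Zb\Zb'\Zb)$. The right side tends to $0$ by freeness. Hence $a\to0$, and $Nb\ge c$ for large $N$.

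\smallskip\noindent\emph{Step 2: tightness.}
Fix $t>0$, and let $\Xb_n$ be independent of $(\Ab,\Bb)$. Put
\[
f_n=\E\tr\log(t+\Xb_n),\qquad \Yb=\Xb_n(t+\Xb_n)^{-1},\qquad \Wb=\Yb^{1/2}\Zb\Yb^{1/2}.
\]
Then $0\le\Yb<\id$, $\Wb>-\id$, and
\[
\det(t+\Ab^{1/2}\Xb_n\Ab^{1/2})=\det(t+\Xb_n+\Xb_n^{1/2}\Zb\Xb_n^{1/2})=\det(t+\Xb_n)\det(\id+\Wb).
\]
By concavity of $\log\det$, adding $\Bb$ increases the logarithm of the left side by at most $t^{-1}\Tr\Bb$. Since $(f_n)$ is nondecreasing,
\[
0\le f_{n+1}-f_n\le t^{-1}\E\tr\Bb+\E\tr\log(\id+\Wb).
\]
We have $|\E\tr\Wb|\le|\alpha_N|$, and $w-\log(1+w)\ge\frac{w^2}{2(1+|w|)}$ for $w>-1$. With the Cauchy--Schwarz inequality, this gives
\[
\frac{(\E\tr\Wb^2)^2}{\E\tr(\Wb^2+|\Wb|^3)}\le\E\tr\frac{\Wb^2}{\id+|\Wb|}\le2\big(t^{-1}\E\tr\Bb+|\alpha_N|\big).
\]
The denominator on the left is at most $\E\tr(\Zb^2+|\Zb|^3)\le C$. By \eqref{eq:var} and Step 1, $\E\tr\Wb^2\ge c\,(\E\tr\Yb)^2$ for large $N$. Therefore, for all large $N$ and all $n$ and $t$,
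\begin{equation}\label{eq:tight}
\mu_{N,n}\big((t,\infty)\big)\le2\,\E\tr\Yb\le C\big(t^{-1}+|\alpha_N|\big)^{1/4}.
\end{equation}

\smallskip\noindent\emph{Step 3: the limit.}
Let $0<\eps<u$. By Weyl's inequalities, the number of eigenvalues of $\Xb_m+\Pi_m\Xb_n'\Pi_m^\top$ above $u$ is at most the total number of eigenvalues of $\Xb_m$ above $u-\eps$, of $\Xb_n'$ above $t$, and of $\Mb_m$ above $\eps/t$. Using \eqref{eq:iter} and \eqref{eq:tight} and letting $n\to\infty$, we get
\begin{multline*}
\mu_{N,m}\big((u,\infty)\big)\le\mu_N\big((u,\infty]\big)\\
\le\mu_{N,m}\big((u-\eps,\infty)\big)+C\big(t^{-1}+|\alpha_N|\big)^{1/4}+\mu_{\Mb_m}\big((\eps/t,\infty)\big).
\end{multline*}
Now let $N\to\infty$, then $m\to\infty$, then $t\to\infty$, and finally $\eps\to0$. By the two facts quoted above, $\mu_N((u,\infty])\to\mu_\X((u,\infty))$ at every continuity point $u>0$ of $\mu_\X$. Thus $\mu_N\to\mu_\X$.

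\smallskip\noindent\emph{Step 4: the remaining cases.}
The measure $\mu_N$ stochastically dominates $\mu_{N,m}$ for every $m$. So it suffices to show that $(\mu_{\X_m})_m$ is not tight. If $\A=1$, then $\X_m/m\to\tau(\B)>0$ in $L^2$, and we are done.

Let $\tau(\A)>1$. The operator $\X_{m+1}$ dominates its last summand, whose law is $\varrho_m=\mu_\A^{\boxtimes m}\boxtimes\mu_\B$. The $S$-transform of $\mu_\A$ tends to $1/\tau(\A)<1$ as $z\uparrow0$. Hence, for a fixed small $z<0$,
\[
u_m:=\frac{|z|}{1+z}S_{\varrho_m}(z)=\frac{|z|}{1+z}S_{\mu_\A}(z)^mS_{\mu_\B}(z)\to0.
\]
By the definition of the $S$-transform, $\int\frac{u_mx}{1+u_mx}\varrho_m(\dd x)=|z|$ for every $m$. So $(\varrho_m)$ is not tight, and neither is $(\mu_{\X_m})$.
\end{proof}

\end{document}
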